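\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Ah}{\hat{\mathfrak{A}}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Xc}{\mathfrak{X}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\dH}{\delta^{\mathrm H}}
\newcommand{\dS}{\delta^{\mathrm S}}
\newcommand{\br}[1]{\langle#1\rangle}
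\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\title[Obstructions to Interaction]{Obstructions to Interaction\\ in Algebraic Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A local field $V$ in an algebraic quantum field theory determines a Hochschild class $\Xi_V$, the first order effect of using $V$ as an interaction. Hawkins proved the Maurer-Cartan equation $[\Xi_V,\Xi_V]=0$ for theories with a natural time-ordered product. This paper determines what happens without that hypothesis.

The bracket is computed from Einstein causality alone. It is the image of a class in a linear cohomology group, and if that group vanishes, then every interaction integrates to a causal deformation to all orders. Every theory embeds in one for which the group does vanish, and the embedding respects local covariance, isotony and the time slice axiom.

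The enlargement cannot be omitted. In every dimension $n\geq2$ there is a locally covariant theory, satisfying all of these axioms, with $[\Xi_V,\Xi_V]\neq0$. In four dimensions this obstruction survives in every enlargement to which the vacuum state extends.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Perturbation theory usually starts from a free field, but the question that it answers makes sense for any quantum field theory. Given a theory $\A$ and a local field $V$ of that theory, is there a new theory in which $\lambda V$ has been added to the dynamics?

To first order in $\lambda$ the answer is always yes, because only commutators with $V$ are needed. Higher orders are normally built from time-ordered products. These are not part of the axioms of algebraic quantum field theory (AQFT), and their construction uses detailed information about short distance singularities. My aim is to find out how much of perturbation theory follows from the axioms alone.

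\subsection{The class of an interaction}
Hawkins \cite{haw} treats an AQFT as a functor from spacetimes to algebras and studies its deformations through the asimplicial Hochschild cohomology $H^\bullet_a(\A,\A)$ of Gerstenhaber and Schack \cite{gs}. Using only Einstein causality, he associates to a field $V$ a class $\Xi_V\in H^2_a(\A,\A)$ \cite[Thm.~4.8]{haw}. For this to come from a deformation, it must satisfy the Maurer-Cartan equation
\begin{equation}\label{MC}
[\Xi_V,\Xi_V]=0\in H^3_a(\A,\A)\ .
\end{equation}
He proves \eqref{MC} under the further hypothesis that every algebra $\A(M)$ has a natural time-ordered product \cite[Thm.~5.7]{haw}. This means a commutative product that agrees with $ab$ whenever $a$ is localized later than $b$.

That hypothesis is suited to off-shell perturbative AQFT, but it is restrictive. Under the time slice axiom, any $a$ can be localized later than any $b$, so it forces $\A(M)$ to be commutative. One would like to prove \eqref{MC}, and its analogues at all orders, for every Einstein causal theory. I will show that this statement is false, but that it becomes true once the theory is enlarged:
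\begin{itemize}
\item
For any theory and any field, $[\Xi_V,\Xi_V]=\Upsilon(R_V)$, where $\Upsilon$ is a linear map and $R_V\in H^1(\D,\A)$ is the obstruction to $V$ remaining a field at first order (Thm.~\ref{Bracket}). In particular, a time-ordered product of $V$ with itself suffices for \eqref{MC} (Cor.~\ref{Binary}), as was suggested in \cite[Sec.~5.3]{haw}.
\item
Every theory $\A$ is contained in a theory $\Ah$, satisfying the same axioms, in which every interaction integrates to all orders. The deformed theories again satisfy those axioms (Thms.~\ref{Integrable} and \ref{Main}).
\item
For $n\geq 2$, eq.~\eqref{MC} fails for a model consisting of a free scalar field and two point particles with spin (Thm.~\ref{Obstructed}). It fails already for the net on any single spacetime. For $n=4$, no enlargement can both remove the obstruction and retain the vacuum (Thm.~\ref{Vacuum}).
\end{itemize}

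\subsection{Deformation and renormalization}
The inductive construction of time-ordered products for free fields is due to Epstein and Glaser \cite{eg}. It was carried over to curved spacetime by Brunetti and Fredenhagen \cite{bf} and made locally covariant by Hollands and Wald \cite{hw}. Buchholz and Fredenhagen \cite{buf} instead take S-matrices as abstract generators of an algebra, starting from a classical Lagrangian. The $L_\infty$-algebra that governs deformations of a general diagram of algebras was constructed in \cite{haw2}. It specifies the equations to be solved, but does not decide whether $\Xi_V$ extends to a solution.

There is a parallel cohomological theory for operator product expansions \cite{hol1,gre}. In that setting, Holland and Hollands \cite{hh,hol2} construct perturbations recursively from a differential equation in the coupling constant, which they call an action principle. Section~\ref{Deformation} applies this idea to the homomorphisms of an AQFT.

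The enlargement in Section~\ref{Enlarging} keeps the ultraviolet cutoff as a parameter of the observables, as in Colombeau's generalized functions \cite{cgp}. The difficulty is to do this without losing covariance or the time slice axiom. For that I use freely falling observers as a reference system, in the spirit of \cite{bk}, and a limiting process modelled on the gauges of the Henstock-Kurzweil integral. The model in Section~\ref{Example} is based on the well known singularity of a pointlike detector that is switched on suddenly \cite{sat,ls}.

\subsection{Notation and terminology}\label{Notation}
$\Vect$ and $\Alg$ are the categories of complex vector spaces and unital complex algebras. I set $\hbar=1$ (but see the remark at the end of Sec.~\ref{Deformation}).

$\Loc$ is the category of oriented, time-oriented, globally hyperbolic spacetimes of dimension $n$ \cite{bfv}, which may be disconnected or empty. A \emph{region} is a causally convex open subset, and a morphism is an isometry onto a region that preserves both orientations. Throughout, $\Xc\subset\Loc$ is a small subcategory such that:
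\begin{itemize}
\item if $\phi:M\to N$ is in $\Xc$ and maps a region $\Or\subset M$ into a region $\Or'\subset N$, then the restriction $\Or\to\Or'$ is in $\Xc$;
\item the inverse of a bijective morphism of $\Xc$ is in $\Xc$.
\end{itemize}
These closure conditions are slightly stronger than those of \cite{haw}. They hold for a small category equivalent to $\Loc$, and for the regions of a fixed spacetime, with or without a group of isometries.

$\D(M)$ is the space of complex test functions; this is a functor under the push-forward $\phi_*$. Write $J(K)=J^+(K)\cup J^-(K)$ and $K^\perp=M\smallsetminus J(K)$. I will use the following standard facts \cite{one,bs}. The causal relation is closed. Regions form a basis of the topology and are closed under finite intersections. If $K$ is compact, then $K^\perp$ is a region and $K$ lies in a relatively compact region. Spacelike separated compact sets lie in spacelike separated regions. Every point lies on a smooth, spacelike, acausal Cauchy surface.

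A functor $\A:\Xc\to\Alg$ is \emph{Einstein causal} if the images of $\A[\iota_1]$ and $\A[\iota_2]$ commute whenever $\iota_1$ and $\iota_2$ have spacelike separated images. It satisfies \emph{isotony} if every $\A[\phi]$ is injective, and the \emph{time slice axiom} if $\A[\phi]$ is bijective whenever the image of $\phi$ contains a Cauchy surface. A \emph{field} is a natural linear transformation $V:\D\to\A$. For $*$-algebras, it is \emph{hermitian} if $V(\bar f)=V(f)^*$.

A cochain in $C^{p,q}(\A,\A)$ assigns to each chain $M_0\leftarrow\dots\leftarrow M_p$ a linear map $\A(M_p)^{\otimes q}\to\A(M_0)$. The asimplicial complex is the sum of these spaces over $q\geq1$, with coboundary $\delta=\dS+\dH$. The signs are those of \cite{haw}. For $\Gamma\in C^{1,1}(\A,\A)$ and $P\xleftarrow{\psi}N\xleftarrow{\phi}M$,
\begin{align*}
(\dS\Gamma)[\psi,\phi]&=\A[\psi]\,\Gamma[\phi]-\Gamma[\psi\phi]+\Gamma[\psi]\,\A[\phi]\ ,\\
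(\dH\Gamma)(\phi;a,b)&=\Gamma(\phi;ab)-\A(\phi;a)\Gamma(\phi;b)-\Gamma(\phi;a)\A(\phi;b)\ ,
\end{align*}
where $\Gamma(\phi;a)$ is the value of the map $\Gamma[\phi]$ on $a$. The Gerstenhaber bracket $[\Gamma,\Gamma]$ has components in degrees $(2,1)$ and $(1,2)$, which are respectively
\begin{equation}\label{components}
2\,\Gamma[\psi]\,\Gamma[\phi]\qquad\text{and}\qquad-2\,\Gamma(\phi;a)\Gamma(\phi;b)\ .
\end{equation}

\subsection{Outline}
Section~\ref{Interaction} recalls the class $\Xi_V$ in a form that also gives the map $\Upsilon$. In Section~\ref{Deformation}, I solve the action principle order by order and compute the bracket. Section~\ref{Enlarging} constructs $\Ah$, and Section~\ref{Example} gives the obstructed interaction.

\section{Interaction}\label{Interaction}
\subsection{Localization}
For a functor $\E:\Xc\to\Vect$ and a region $\Or\subset M$, let $\E(M|\Or)$ be the image of $\E(\Or)$ in $\E(M)$.

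\begin{definition}
Let $\A:\Xc\to\Alg$. An element $a\in\A(M)$ is \emph{localized} in a compact set $K$ if $a\in\A(M|\Or)$ for every region $\Or\supset K$. The elements that are localized in some compact set form $\A_c(M)$. A \emph{theory} is an Einstein causal functor with $\A=\A_c$.
\end{definition}

Equivalently, $\A_c(M)$ is the directed union of $\A(M|\Or)$ over relatively compact regions. By naturality, $V_M(f)$ is localized in $\Supp f$. The class $\Xi_V$ of \cite{haw} is defined on $\A_c$, so nothing is lost by considering only theories.

\begin{lem}\label{Compact}
If $\A$ is Einstein causal, then $\A_c$ is a theory, and it inherits isotony and the time slice axiom from $\A$. In any theory, an element localized in $K\subset M$ commutes with $\A(M|K^\perp)$.
\end{lem}
\begin{proof}
Preimages of regions are regions, so if $a$ is localized in $K$, then $\A(\phi;a)$ is localized in $\phi K$. Thus $\A_c$ is a subfunctor, and it inherits causality and isotony. A relatively compact region $\Or\subset M$ is relatively compact in a larger such region, so $(\A_c)_c=\A_c$.

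Suppose that $\A$ satisfies the time slice axiom, that $M\subset N$ contains a Cauchy surface, and that $a\in\A(N)$ is localized in $K$. A smooth spacelike Cauchy surface $\Sigma$ of $M$ is also one for $N$. Choose a relatively compact region $\Or\subset M$ containing the compact set $J_N(K)\cap\Sigma$. The Cauchy development $D\subset N$ of $\Or\cap\Sigma$ is a region containing $K$, and $\Or\cap D$ contains a Cauchy surface of $D$. Therefore $a\in\A(N|\Or\cap D)$, so $a$ comes from $\A_c(M)$.

In a theory, each element of $\A(M|K^\perp)$ is localized in a compact set spacelike to $K$. This gives the last claim.
\end{proof}

\subsection{The characteristic class}
The last statement means that a commutator with an observable localized in $K$ only depends upon the other entry modulo $\A(M|K^\perp)$. This suggests the following.

\begin{definition}
For $\E:\Xc\to\Vect$ and $\phi:M\to N$, let
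\[
\E\br\phi:=\varprojlim_{K\subset M\text{ compact}}\E(N)\big/\E\big(N|(\phi K)^\perp\big)\ .
\]
\end{definition}

For $P\xleftarrow{\psi}N\xleftarrow{\phi}M$, applying $\E[\psi]$ gives a map $\psi_*:\E\br\phi\to\E\br{\psi\phi}$. Restricting to compact sets of the form $\phi K$ gives $\phi^*:\E\br\psi\to\E\br{\psi\phi}$. These operations are functorial and commute. There is therefore a complex \cite{bw}
\[
L^p(\E):=\prod_{(\phi_1,\dots,\phi_p)}\E\br{\phi_1\cdots\phi_p}\ ,\qquad L^0(\E):=\prod_M\E\br{\id_M}\ ,
\]
with the simplicial coboundary. In degree $1$ this is $(\delta x)_{\psi,\phi}=\psi_*x_\phi-x_{\psi\phi}+\phi^*x_\psi$.

Now let $\A$ be a theory. For $x\in\A\br\phi$ and $a\in\A(M)$ localized in $K$, define
\[
\ad(x)(a):=-i[x_K,\A(\phi;a)]\ ,
\]
where $x_K\in\A(N)$ represents $x$ at $K$. By Lemma~\ref{Compact}, this is a well defined derivation along $\A[\phi]$. It satisfies $\ad(\psi_*x)=\A[\psi]\ad(x)$ and $\ad(\phi^*y)=\ad(y)\A[\phi]$. So we have a map
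\begin{equation}\label{ad}
\ad:L^p(\A)\to C^{p,1}(\A,\A)\ ,\qquad \dH\ad=0\ ,\qquad\dS\ad=\ad\delta\ .
\end{equation}

Following \cite{haw}, choose for each $M$ a real smooth function $\theta_M$ such that $\Supp\theta_M\cap J^-(K)$ and $\Supp(1-\theta_M)\cap J^+(K)$ are compact for all compact $K$. For $\phi:M\to N$, extend this to a smooth function $\tilde\theta_M$ on the open set $J_N(\phi M)$, by $1$ to the future of $\phi M$ and by $0$ to the past. The support of $\tilde\theta_M-\theta_N$ meets $J_N(\phi K)$ in a compact set, so there is a real test function
\begin{equation}\label{chi}
\chi\in\D(N)\ ,\qquad \chi=\tilde\theta_M-\theta_N\text{ near }J_N(\phi K)\ .
\end{equation}
These functions define an element $\chi_\phi\in\D\br\phi$, with $\chi_{\id}=0$. The differences telescope, so $\chi_{\psi\phi}=\psi_*\chi_\phi+\phi^*\chi_\psi$. Thus $\chi_\bullet\in L^1(\D)$ is a cocycle. Replacing $\theta$ by $\theta'$ adds to it the coboundary of $\theta'-\theta$. (These are the calculations in \cite[Lems.~4.5--4.7]{haw}.)

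\begin{definition}\cite{haw}
For a field $V$, let $\Xi_{V,\theta}:=\ad(V\chi_\bullet)\in C^{1,1}(\A,\A)$. That is,
\[
\Xi_{V,\theta}(\phi;a)=-i[V_N(\chi),\A(\phi;a)]
\]
for $a$ localized in $K$ and $\chi$ as in \eqref{chi}. The class of this cocycle is $\Xi_V\in H^2_a(\A,\A)$.
\end{definition}

\subsection{Obstructions to fields}
A field is a collection of linear maps $U_M:\D(M)\to\A(M)$ for which
\[
(\delta U)[\phi]:=\A[\phi]\,U_M-U_N\,\phi_*
\]
vanishes. The next cohomology group will be the important one.

\begin{definition}
$H^1(\D,\A)$ is the space of collections of linear maps $c[\phi]:\D(M)\to\A(N)$ satisfying
\[
c[\psi\phi]=\A[\psi]\,c[\phi]+c[\psi]\,\phi_*\ ,
\]
modulo those of the form $\delta U$.
\end{definition}

This does not involve the multiplication in $\A$; it is $\operatorname{Ext}^1(\D,\A)$ in the category of functors $\Xc\to\Vect$. Indeed, a cocycle $c$ gives an exact sequence $0\to\A\to\E_c\to\D\to0$, where
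\begin{equation}\label{Ec}
\E_c(M):=\A(M)\oplus\D(M)\ ,\qquad \E_c[\phi](a,f):=(\A[\phi]a+c[\phi]f,\ \phi_*f)\ ,
\end{equation}
and $f\mapsto(-U(f),f)$ is a natural splitting if and only if $c=\delta U$.

\begin{lem}\label{Exact}
The sequence $0\to L^\bullet(\A)\to L^\bullet(\E_c)\to L^\bullet(\D)\to0$ is exact.
\end{lem}
\begin{proof}
For any region $\Or\subset N$, the map $\D(\Or)\to\D(N)$ is injective, so $\A(N)\cap\E_c(N|\Or)=\A(N|\Or)$. The quotients at each $K$ therefore form a short exact sequence. These inverse systems have surjective transition maps and a countable cofinal subsystem, so the limit is also exact.
\end{proof}

\begin{definition}
For a cocycle $c$, lift $\chi_\bullet$ to $\varepsilon\in L^1(\E_c)$, so that $\delta\varepsilon\in L^2(\A)$. Let $\Upsilon(c)\in H^3_a(\A,\A)$ be the class of $\ad(\delta\varepsilon)$.
\end{definition}

This is $\ad$ applied to the image of $[\chi_\bullet]$ under the connecting homomorphism. It depends only upon the class of $c$, and not upon $\varepsilon$ or $\theta$. It is linear in $c$, as one sees by pushing out the extension of $\D$ by $\A\oplus\A$ defined by a pair of cocycles. So,
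\[
\Upsilon:H^1(\D,\A)\to H^3_a(\A,\A)\ .
\]

\section{Deformation}\label{Deformation}
In this section, $\A$ is any theory and $V$ is any field.

\subsection{The action principle}
\begin{definition}
A \emph{causal deformation of order $k$} of $\A$ is an Einstein causal functor $\B$ with $\B(M)=\A(M)[\lambda]/(\lambda^{k+1})$ as an algebra, such that $\B[\phi]$ is $\co[\lambda]$-linear and $\B[\phi]\equiv\A[\phi]$ modulo $\lambda$. A \emph{formal} causal deformation is defined in the same way, with $\A(M)[[\lambda]]$.
\end{definition}

A causal deformation of finite order is again a theory. To see this, write $a\in\A(M)$ as $\A(\iota;a')$, where $\iota$ is the inclusion of a relatively compact region. Then $\lambda^ja$ equals $\B(\iota;\lambda^ja')\in\B_c(M)$ plus terms of higher order, and downward induction on $j$ gives $\B=\B_c$. Any field $W$ of $\B$ therefore has a cocycle $\Xi_{W,\theta}$, which is $\co[\lambda]$-linear.

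Increasing the coupling constant infinitesimally should have the effect of perturbing by the interacting version of $V$. This leads to a differential equation.

\begin{definition}
A \emph{solution of order $k$} is a causal deformation $\B$ of order $k$ with a field $W:\D\to\B$, such that $W\equiv V$ modulo $\lambda$ and
\begin{equation}\label{action}
\partial_\lambda\B[\phi]\equiv\Xi_{W,\theta}[\phi]\mod\lambda^k\ .
\end{equation}
\end{definition}

In particular, $(\A,V)$ is a solution of order $0$. Because \eqref{action} is a first order equation, it determines $\B$ to one order beyond $W$.

\begin{lem}\label{Step}
If $(\B,W)$ is a solution of order $k$, then $\B$ extends to a causal deformation $\B'$ of order $k+1$ with $\partial_\lambda\B'[\phi]=\Xi_{W,\theta}[\phi]$. There is a class in $H^1(\D,\A)$ that vanishes if and only if $W$ lifts to a field $W'$ of $\B'$. In that case, $(\B',W')$ is a solution of order $k+1$.
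\end{lem}
\begin{proof}
Write $\Xi=\Xi_{W,\theta}$ and define
\[
\B'[\phi]:=\A[\phi]+\int_0^\lambda\Xi[\phi]\,d\lambda\mod\lambda^{k+2}\ .
\]
By \eqref{action}, this reduces to $\B[\phi]$. An identity holds modulo $\lambda^{k+2}$ if it holds at $\lambda=0$ and its derivative holds modulo $\lambda^{k+1}$. The properties required of $\B'$ hold at $\lambda=0$, and they need only be tested on elements that are independent of $\lambda$.

The derivative of $\B'(\phi;ab)-\B'(\phi;a)\B'(\phi;b)$ is $(\dH\Xi)(\phi;a,b)$, computed in $\B$. The derivative of $\B'[\psi]\B'[\phi]-\B'[\psi\phi]$ is $(\dS\Xi)[\psi,\phi]$. Both vanish, as do $\Xi[\id]$ and $\Xi(\phi;1)$. Hence $\B'$ is a functor to $\Alg$.

For causality, let $\iota_j:\Or_j\to M$ be the inclusions of two spacelike separated regions, and let $a_j\in\A(\Or_j)$ be localized in $K_j$ as an element of $\B(\Or_j)$. A point of $J(\Or_1)\cap J(\Or_2)$ lies in neither region, and is either to the future of both or to the past of both. So $\tilde\theta_{\Or_1}$ and $\tilde\theta_{\Or_2}$ agree where both are defined, and one test function $\chi$ satisfies \eqref{chi} for both $K_1$ and $K_2$. By the Jacobi identity,
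\[
\partial_\lambda[\B'(\iota_1;a_1),\B'(\iota_2;a_2)]=-i\big[W_M(\chi),[\B(\iota_1;a_1),\B(\iota_2;a_2)]\big]=0\ .
\]

Finally, regard $W$ as a polynomial of degree at most $k$ in $\lambda$. Then
\begin{equation}\label{lift}
\B'[\phi]\,W_M-W_N\,\phi_*=\lambda^{k+1}c[\phi]
\end{equation}
for some $c[\phi]:\D(M)\to\A(N)$. The left side is a coboundary with values in $\B'$, and $\B'[\psi]$ acts on $\lambda^{k+1}\A(N)$ as $\A[\psi]$, so $c$ is a cocycle. A lift $W'=W-\lambda^{k+1}U$ is natural if and only if $c=\delta U$. Since $\Xi_{W',\theta}$ reduces to $\Xi$, eq.~\eqref{action} then holds at order $k+1$.
\end{proof}

\begin{thm}\label{Integrable}
If $H^1(\D,\A)=0$, then for every field $V$ there is a formal causal deformation $\A_\lambda$ with
\[
\A_\lambda[\phi]\equiv\A[\phi]+\lambda\,\Xi_{V,\theta}[\phi]\mod\lambda^2\ .
\]
It has a field $V_\lambda$ lifting $V$, such that \eqref{action} holds to all orders. It inherits isotony and the time slice axiom from $\A$. If $\A$ takes values in $*$-algebras and $V$ is hermitian, then the same can be arranged for $\A_\lambda$ and $V_\lambda$.
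\end{thm}
\begin{proof}
Apply Lemma~\ref{Step} repeatedly. A power series of linear maps is injective, or bijective, if its constant term is. This gives the two axioms.

If $\B$ consists of $*$-homomorphisms and $W$ is hermitian, then $\Xi_{W,\theta}[\phi]$ commutes with the involution, and so does $\B'[\phi]$. The cocycle in \eqref{lift} is then hermitian, so $U(f)$ can be replaced by $\frac12(U(f)+U(\bar f)^*)$.
\end{proof}

\subsection{Maurer-Cartan}
For $k=0$, the cocycle in \eqref{lift} has a simple form.

\begin{definition}
$R_V\in H^1(\D,\A)$ is the class of $c[\phi]:=\Xi_{V,\theta}[\phi]\circ V_M$.
\end{definition}

\begin{thm}\label{Bracket}
For any field in any theory, $[\Xi_V,\Xi_V]=\Upsilon(R_V)$.
\end{thm}
\begin{proof}
Write $\Xi=\Xi_{V,\theta}$. By Lemma~\ref{Step}, $\B=\A+\lambda\Xi$ is a causal deformation of order $1$, and hence a theory. By \eqref{Ec}, the map
\[
j:\E_c\to\B\ ,\qquad(a,f)\mapsto V(f)+\lambda a
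\]
is natural. Let $\varepsilon\in L^1(\E_c)$ lift $\chi_\bullet$. The cochain $\ad(j\varepsilon)\in C^{1,1}(\B,\B)$ is $\co[\lambda]$-linear and reduces to $\Xi$, so
\[
\ad(j\varepsilon)=\Xi+\lambda\Psi
\]
for some $\Psi\in C^{1,1}(\A,\A)$.

Now apply \eqref{ad} in the theory $\B$ and take coefficients of $\lambda$. The derivation property gives
\[
(\dH\Psi)(\phi;a,b)=2\,\Xi(\phi;a)\Xi(\phi;b)\ .
\]
The simplicial coboundary of $\ad(j\varepsilon)$ is $\ad(j\delta\varepsilon)=\lambda\ad(\delta\varepsilon)$, which gives
\[
(\dS\Psi)[\psi,\phi]+2\,\Xi[\psi]\,\Xi[\phi]=\ad(\delta\varepsilon)[\psi,\phi]\ .
\]
By \eqref{components}, these two equations say that $[\Xi,\Xi]+\delta\Psi=\ad(\delta\varepsilon)$.
\end{proof}

\begin{cor}\label{Binary}
Suppose that there is a natural bilinear map $T:\D\times\D\to\A$ with
\[
T(g,f)=\begin{cases}V(g)V(f)&\text{if }\Supp g\cap J^-(\Supp f)=\emptyset\\ V(f)V(g)&\text{if }\Supp g\cap J^+(\Supp f)=\emptyset\ .\end{cases}
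\]
Then $R_V=0$, and so $[\Xi_V,\Xi_V]=0$.
\end{cor}
\begin{proof}
Let $T^-(g,f):=V(g)V(f)-T(g,f)$ and $T^+(g,f):=V(f)V(g)-T(g,f)$. Each $T^\pm(g,f)$ depends only upon $g$ near $J^\pm(\Supp f)$, so it makes sense to define
\[
U_M(f):=-i\,T^-(\theta_M,f)-i\,T^+(1-\theta_M,f)\ .
\]
(This is the first order term of the modified M{\o}ller operator of \cite{haw}, applied to $V(f)$.) With $\chi$ as in \eqref{chi} for $K=\Supp f$, naturality gives
\[
(\delta U)(\phi;f)=-i\,T^-(\chi,\phi_*f)+i\,T^+(\chi,\phi_*f)=-i[V_N(\chi),V_N(\phi_*f)]\ ,
\]
which is $\Xi_{V,\theta}(\phi;V_M(f))$.
\end{proof}

\begin{remark}
Theorem~5.7 of \cite{haw} is stated over $\co[[\hbar]]$. Sections \ref{Interaction}--\ref{Enlarging} apply equally to torsion-free $\co[[\hbar]]$-algebras that are commutative modulo $\hbar$, with $-i$ replaced by $-i/\hbar$, and with $T(g,f)\equiv V(g)V(f)$ modulo $\hbar$ in Corollary~\ref{Binary}. The Hochschild cochains constructed here are then $\co[[\hbar]]$-linear, so they extend to $\hbar$-adic completions.
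\end{remark}

\section{Enlarging a Theory}\label{Enlarging}
An extension $\E_c\to\D$ can be split approximately by cutting a test function into small pieces and lifting each piece locally. Such splittings need not converge as the pieces shrink, so I will enlarge $\A$ to include observables that depend upon the cutoff.

If a cutoff were simply a partition of unity on $M$, then the time slice axiom would be lost, because the cutoff near a Cauchy surface would not determine it elsewhere. The remedy is to attach the cutoff to objects that cross every Cauchy surface.

\subsection{Cutoffs}
\begin{definition}
$G(M)$ is the set of inextendible, future-directed timelike geodesics in $M$, each parametrized by proper time on a nonempty open interval (not necessarily containing $0$) and equipped with a parallel orthonormal frame.
\end{definition}

A morphism $\phi:M\to N$ gives a map $G[\phi]:G(M)\to G(N)$ by extending geodesics. A timelike geodesic meets a region in at most one interval, so $G[\phi]$ is injective. Its image consists of the geodesics that meet $\phi M$. It is therefore bijective if $\phi M$ contains a Cauchy surface. I will treat $G[\phi]$ as an inclusion.

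\begin{definition}
A \emph{cutoff} on $M$ is a pair $\omega=(r,F)$, where $r:G(M)\to(0,1]$ is any function and $F\subset G(M)$ is finite. $\Omega(M)$ is the set of cutoffs. A property of cutoffs holds \emph{eventually} if
\[
\exists r_0\quad\forall r\leq r_0\quad\exists F_0\quad\forall F\supseteq F_0:\quad(r,F)\text{ has the property.}
\]
For $\phi:M\to N$, define $\phi^*:\Omega(N)\to\Omega(M)$ by $\phi^*(r,F):=(r|_{G(M)},F\cap G(M))$.
\end{definition}

If finitely many properties hold eventually, then so does their conjunction, and in particular it holds for some cutoff.

\begin{lem}\label{Filter}
A property holds eventually on $\Omega(M)$ if and only if it holds for $\phi^*\omega$ eventually in $\omega\in\Omega(N)$.
\end{lem}
\begin{proof}
Given a suitable $r_0$ on $G(M)$, extend it by $1$ to $G(N)$, and for $r\leq r_0$ use the set $F_0$ belonging to $r|_{G(M)}$.

Conversely, suppose that $r_0$ on $G(N)$ is suitable. Given $r\leq r_0|_{G(M)}$, extend it by $r_0$ to a function $r'$ on $G(N)$, and let $F_0\subset G(N)$ belong to $r'$. If $F\supseteq F_0\cap G(M)$, then $(r,F)=\phi^*(r',F\cup F_0)$ has the property.
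\end{proof}

Given a cutoff $(r,F)$, call $\gamma\in F$ \emph{active} if its domain contains $[-r(\gamma),r(\gamma)]$. It then has a closed \emph{diamond}
\[
J^+\big(\gamma(-r(\gamma))\big)\cap J^-\big(\gamma(r(\gamma))\big)\ .
\]
Let $D_\gamma$ be the component of $\gamma(0)$ in the corresponding open diamond, defined using $I^\pm$, and let $\iota_\gamma:D_\gamma\to M$ be the inclusion. This is a connected region, marked with a frame at the point $\gamma(0)$.

An isometry of a connected spacetime is determined by its effect on one frame, so two connected marked objects of $\Xc$ are isomorphic in at most one way. We can therefore choose, for each such object, a test function $b\geq0$ that exceeds $1$ at the marked point, in such a way that isomorphisms respect the choices. Let $b_\gamma\in\D(M)$ be the function chosen for $D_\gamma$, extended by $0$. Fix a smooth function $\eta$ on $\R$ with $\eta(t)=1/t$ for $t\geq1$, and define
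\[
\rho_\gamma:=b_\gamma\cdot\eta\Big(\sum_{\gamma'\text{ active}}b_{\gamma'}\Big)\ .
\]

\begin{lem}\label{Partition}
Let $K\subset M$ be compact.
\begin{enumerate}
\item If $U\supset K$ is open, then eventually every diamond that meets $K$ is contained in $U$, and $\sum_\gamma\rho_\gamma=1$ on $K$.
\item If $\phi:M\to N$, then eventually in $\omega\in\Omega(N)$, the active geodesics of $\omega$ whose diamonds meet $\phi K$ are precisely the active geodesics of $\phi^*\omega$ whose diamonds meet $K$. Moreover, $\phi$ identifies their diamonds, their marked regions, and the restrictions of their functions $\rho_\gamma$ to $K$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $\gamma$ that is defined at $0$, the diamonds shrink to $\gamma(0)$ as $r(\gamma)\to0$. Choose $r_0(\gamma)$ so small that the diamond is defined, lies in $U$ if $\gamma(0)\in K$, and is disjoint from $K$ otherwise. Fix $r\leq r_0$. Every point of $K$ is $\gamma(0)$ for some $\gamma$, so the open sets $\{b_\gamma>1\}$ cover $K$. Taking $F_0$ to index a finite subcover proves (1).

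By causal convexity, a geodesic that is active for $\phi^*\omega$ is active for $\omega$, with the same diamond. By (1) with $U=\phi M$, eventually every diamond that meets $\phi K$ arises in this way. The functions $b_\gamma$ then agree, and the other diamonds do not contribute on $K$.
\end{proof}

\subsection{Cutoff-dependent observables}
\begin{definition}
For $\E:\Xc\to\Vect$, let $\E^+(M)$ be the space of all functions $\Omega(M)\to\E(M)$, modulo those that eventually vanish. Let
\[
\E^+(\phi;a):=\E[\phi]\circ a\circ\phi^*\ .
\]
\end{definition}

By Lemma~\ref{Filter}, this is a well defined functor. It contains $\E$ as the constant functions. Products and involutions extend to it pointwise.

\begin{lem}\label{Plus}
If $\A$ is a theory, then $\A':=(\A^+)_c$ is a theory containing $\A$, and it inherits isotony and the time slice axiom. The map $H^1(\D,\A)\to H^1(\D,\A')$ is zero.
\end{lem}
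\begin{proof}
Einstein causality of $\A^+$ holds at each cutoff separately. If $\A[\phi]$ is injective, then so is $\A^+[\phi]$, by Lemma~\ref{Filter}. If $\phi M$ contains a Cauchy surface, then $\phi^*$ is also bijective, so $\A^+[\phi]$ is bijective whenever $\A[\phi]$ is. Lemma~\ref{Compact} passes these properties to $\A'$.

Let $c$ be a cocycle. For each connected marked object $D$ there is a linear section $s_D:\D(D)\to\E_c(D)$ of the projection. As with the functions $b$, choose these sections so that isomorphisms respect them. Define $s_M:\D(M)\to\E_c^+(M)$ by
\[
s_M(f)(\omega):=\sum_{\gamma\text{ active}}\E_c[\iota_\gamma]\,s_{D_\gamma}(\rho_\gamma f)\ .
\]
This is linear. By Lemma~\ref{Partition}(2) with $K=\Supp f$, it is natural. Its second component is $\sum_\gamma\rho_\gamma f$, which eventually equals $f$. Hence $s_M(f)=(-U_M(f),f)$ for some $U_M:\D(M)\to\A^+(M)$, and $c=\delta U$.

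If $\iota:\Or\to M$ is the inclusion of a relatively compact region containing $\Supp f$, then $U_M(f)=\A^+[\iota]U_\Or(f)-c[\iota]f$. Both terms are in $\A'(M)$, so $U$ takes values in $\A'$.
\end{proof}

The same cutoffs give time-ordered products. Say that a nonempty proper subset $I\subset\{1,\dots,k\}$ \emph{splits} the sets $K_1,\dots,K_k\subset M$ if $K_i\cap J^-(K_j)=\emptyset$ for all $i\in I$ and $j\notin I$.

\begin{definition}
\emph{Time-ordered products} of $V$ are natural, symmetric, multilinear maps $T_k:\D^k\to\A$ with $T_1=V$, such that $T_k(f_1,\dots,f_k)=T(I)\,T(I^c)$ whenever $I$ splits the supports. Here $T(I):=T_{|I|}((f_i)_{i\in I})$ and $T(\emptyset):=1$.
\end{definition}

\begin{lem}\label{Products}
If $T_1,\dots,T_{k-1}$ exist in a theory $\A$, then $T_k$ exists in $\A'$.
\end{lem}
\begin{proof}
The first step is the usual one \cite{eg,bf}. If both $I$ and $I'$ split the supports, then
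\[
T(I)\,T(I^c)=T(I\cap I')\,T(I\smallsetminus I')\,T(I'\smallsetminus I)\,T\big((I\cup I')^c\big)\ .
\]
The middle factors are localized in spacelike separated sets, so they commute. Thus $T^\circ(f_1,\dots,f_k):=T(I)\,T(I^c)$ does not depend upon the splitting subset. Define
\[
T_k(f_1,\dots,f_k)(\omega):=\sum T^\circ(\rho_{\gamma_1}f_1,\dots,\rho_{\gamma_k}f_k)\ ,
\]
summing over the $k$-tuples of active geodesics whose diamonds are split by some subset. This is symmetric and multilinear. It is natural by Lemma~\ref{Partition}(2), and so takes values in $\A'$.

If $I$ splits the supports, then it splits some open neighborhoods of them, because the causal relation is closed. By Lemma~\ref{Partition}(1), eventually $I$ splits every tuple of diamonds that meet the respective supports, and the sum is $T(I)\,T(I^c)$ by multilinearity.
\end{proof}

\subsection{Integration}
Iterating this construction gives the main positive result.

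\begin{thm}\label{Main}
Every theory $\A$ is contained in a theory $\Ah$, depending functorially upon $\A$, with the following properties.
\begin{enumerate}
\item $\Ah$ inherits isotony, the time slice axiom, and an involution from $\A$.
\item $H^1(\D,\Ah)=0$. Hence every field $V$ of $\Ah$, and in particular every field of $\A$, satisfies $[\Xi_V,\Xi_V]=0\in H^3_a(\Ah,\Ah)$ and integrates to a formal causal deformation of $\Ah$ with all of the properties in Theorem~\ref{Integrable}.
\item Every field of $\Ah$ has time-ordered products of all orders.
\item Let $\Or_1,\dots,\Or_l\subset M$ be regions. If a finite system of noncommutative polynomial equations with coefficients in $\A(M)$ has a solution with $x_j\in\Ah(M|\Or_j)$, then it has one with $x_j\in\A(M|\Or_j)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\kappa$ be an uncountable regular cardinal that exceeds the number of pairs $(\phi,f)$, with $\phi:M\to N$ in $\Xc$ and $f\in\D(M)$. Define $\A_0:=\A$ and $\A_{\alpha+1}:=(\A_\alpha)'$, take unions at limit ordinals, and let $\Ah:=\A_\kappa$. Being a theory and the properties in (1) are preserved by Lemma~\ref{Plus} and by increasing unions.

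A cocycle with values in $\Ah$ has fewer than $\kappa$ values, so these lie in $\A_\alpha$ for some $\alpha<\kappa$. It is then a coboundary in $\A_{\alpha+1}$. With Theorems \ref{Integrable} and \ref{Bracket}, this proves (2). The same argument with Lemma~\ref{Products} proves (3) by induction on $k$.

For (4), let $\alpha$ be the least ordinal for which there is a solution in $\A_\alpha$. This is not a limit ordinal. If $\alpha=\beta+1$, then each $x_j$ is represented by a function $\Omega(M)\to\A_\beta(M|\Or_j)$, and the equations hold eventually. Evaluating at a cutoff where they all hold gives a solution in $\A_\beta$. Therefore $\alpha=0$.
\end{proof}

\section{An Obstructed Interaction}\label{Example}
It remains to see whether $\Ah$ can be replaced by $\A$. In this section $n\geq2$. In the following model, a scalar field is coupled to the spin of a particle, and that spin is rotated instantaneously by a collision with a second particle.

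\subsection{The field along a worldline}
Let $P$ be the wave operator, equal to $\partial_t^2-\Delta$ in Minkowski spacetime. Let $E^+$ and $E^-$ be its retarded and advanced Green operators \cite{bgp}, and $E:=E^--E^+$. The $*$-algebra $\W(M)$ is generated by a hermitian field $\Phi$ with the relations
\[
\Phi(Pf)=0\ ,\qquad[\Phi(f),\Phi(h)]=i\br{f,Eh}=-i\br{Ef,h}\ .
\]
This is a nonzero algebra, and $\W$ is a functor on $\Loc$ satisfying Einstein causality, isotony and the time slice axiom \cite{bfv,fv}.

Any $\gamma\in G(M)$ is a closed embedded curve. Let $\delta_\gamma$ be the distribution $h\mapsto\int h(\gamma(t))\,dt$, and let $(t,x)$ be Fermi coordinates along $\gamma$. A distribution conormal to $\gamma$ is locally, up to a smooth function,
\begin{equation}\label{conormal}
(2\pi)^{1-n}\int e^{ik\cdot x}A(t,k)\,dk
\end{equation}
for a symbol $A$. Applying $P$ multiplies the leading part of $A$ by $|k|^2$ \cite[Sec.~18.2]{hor}. For $f\in\D(M)$ we can therefore solve $Pv=f\delta_\gamma$ order by order and sum asymptotically. After multiplying by a test function, this gives a compactly supported conormal distribution $v$ such that $f\delta_\gamma-Pv\in\D(M)$, with symbol
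\begin{equation}\label{symbol}
A(t,k)=f(\gamma(t))\,|k|^{-2}+O(|k|^{-3})\ .
\end{equation}

\begin{definition}
$\Phi_\gamma(f):=\Phi(f\delta_\gamma-Pv)$, where $v$ is any compactly supported distribution for which the argument is smooth.
\end{definition}

If $v'$ is another choice, then $v-v'=E^+P(v-v')$ is a test function, so this is well defined. It follows that $\Phi_\gamma(f)$ is linear and hermitian in $f$, and natural in $(\gamma,f)$. It satisfies
\begin{equation}\label{worldline}
[\Phi_\gamma(f),\Phi(h)]=i\br{f\delta_\gamma,Eh}\ .
\end{equation}

Now fix a nonempty $M$ in $\Xc$, a point $z\in M$, and $\sigma\in G(M)$ with $\sigma(0)=z$. Define a distribution $w$ by
\begin{equation}\label{w}
\br{w,h}:=\br{\delta_\sigma,\ \theta_ME^-h+(1-\theta_M)E^+h}\ .
\end{equation}
The function on the right has compact support. Since $Pw=\delta_\sigma$, this is a Coulomb field for a charge moving along $\sigma$.

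\begin{lem}\label{Coulomb}
No smooth function on $M$ agrees with $w$ on $\{z\}^\perp$.
\end{lem}
\begin{proof}
Near $z$ we have $w=E^+(f_+\delta_\sigma)+E^-(f_-\delta_\sigma)$, where $f_+$ and $f_-$ are test functions equal to $\theta_M$ and $1-\theta_M$ on a sufficiently large compact set. For $v$ as above,
\[
E^\pm(f\delta_\sigma)-v=E^\pm(f\delta_\sigma-Pv)
\]
is smooth. By \eqref{symbol}, $w$ therefore has the form \eqref{conormal} near $z$, with $|k|^2A(0,k)\to1$ as $k\to\infty$.

The points $(0,x)$ with $x\neq0$ small lie in $\{z\}^\perp$. If $w$ agreed there with a smooth function on $M$, then near $x=0$ the inverse Fourier transform of $A(0,\cdot)$ would be a smooth function plus a distribution supported at $0$. Away from $0$, the transform of a symbol is a Schwartz function. So $A(0,\cdot)$ would be a polynomial plus a rapidly decreasing function, which contradicts $|k|^2A(0,k)\to1$.
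\end{proof}

\subsection{The model}
A \emph{configuration} in $M$ is a pair $(\gamma,\gamma')\in(G(M)\sqcup\{*\})^2$, where $*$ means that the particle is absent. For $\phi:M\to N$, let $\phi^*$ replace by $*$ any geodesic that is not in $G(M)$. This is a surjection from configurations in $N$ to configurations in $M$, and a bijection if $\phi M$ contains a Cauchy surface. A configuration is a \emph{collision} if both geodesics are present and defined at $0$, and $\gamma(0)=\gamma'(0)$.

Let $s_j$ and $s'_j$ be the Pauli matrices of the two factors of $\mathrm{Mat}_2(\co)\otimes\mathrm{Mat}_2(\co)$. Let $\mathfrak S(\gamma,\gamma')$ be the unital subalgebra generated by the $s_j$ if $\gamma\neq*$, together with the $s'_j$ if $\gamma'\neq*$.

\begin{definition}
For the rest of this section, $\A:=\Pf_c$, where
\[
\Pf(M):=\prod_{(\gamma,\gamma')}\W(M)\otimes\mathfrak S(\gamma,\gamma')\ ,\qquad\Pf(\phi;a):=(\W[\phi]\otimes\id)\circ a\circ\phi^*\ .
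\]
The interaction is
\[
V_M(f)(\gamma,\gamma'):=\Phi_\gamma(f)\,s_3+f(\gamma(0))\,s_1s'_1\ ,
\]
where the first term is included only if $\gamma\neq*$, and the second only for collisions.
\end{definition}

\begin{lem}
$\A$ is a theory of $*$-algebras satisfying isotony and the time slice axiom, and $V$ is a hermitian field. Both are defined on all of $\Loc$.
\end{lem}
\begin{proof}
Isotony and the time slice axiom for $\Pf$ follow from those for $\W$ and the properties of $\phi^*$. A timelike geodesic cannot meet two spacelike separated regions. At any configuration, observables from two such regions therefore involve different spins, so they commute. Lemma~\ref{Compact} passes these properties to $\A$.

If $\gamma$ misses $\phi M$, then $\Phi_\gamma(\phi_*f)=0$. A configuration in $N$ restricts to a collision if and only if it is a collision at a point of $\phi M$, and $\phi_*f$ vanishes at all other points. Hence $V$ is natural.
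\end{proof}

$\W$ is contained in $\A$ as the constant functions of the configuration.

\subsection{The obstruction}
With $M$, $z$ and $\sigma$ as above, choose $\tau\in G(M)$ with $\tau(0)=z$ and $\dot\tau(0)\neq\dot\sigma(0)$. Define the following observables, each of which vanishes at all configurations not mentioned.
\begin{itemize}
\item $S_j\in\A(M)$ equals $s_j$ when $\gamma=\sigma$. It lies in $\A(M|\Or)$ for every region $\Or$ that meets $\sigma$.
\item $S'_j\in\A(M)$ equals $s'_j$ when $\gamma'=\tau$. It lies in $\A(M|\Or)$ for every region that meets $\tau$.
\item $e\in\A(M)$ equals $1$ at $(\sigma,\tau)$.
\item For a region $\Or$ meeting $\tau$, $a_\Or\in\A(\Or)$ equals $s'_3$ when $\gamma'=\tau$.
\item For a region $\Or\ni z$, $b_\Or\in\A(\Or)$ equals $-2s_1s'_2$ when $\gamma'=\tau$ and $\gamma(0)=z$.
\end{itemize}
The families $a_\Or$ and $b_\Or$ are compatible with inclusions. Thus $a_\Or$ is localized at any point of $\tau$ in $\Or$, and $b_\Or$ is localized at $z$.

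Write $\Xi=\Xi_{V,\theta}$. Only the collision term of $V$ fails to commute with $s'_3$, and $-i[s_1s'_1,s'_3]=-2s_1s'_2$. So for regions $\Or\subset\Or'$ that meet $\tau$,
\begin{equation}\label{kick}
\Xi(\Or\subset\Or';a_\Or)=\begin{cases}\big(\tilde\theta_\Or(z)-\theta_{\Or'}(z)\big)\,b_{\Or'}&z\in\Or'\\0&z\notin\Or'\ .\end{cases}
\end{equation}

Call a region \emph{remote} if it meets $\tau$ and is spacelike to a region that meets $\sigma$. A remote region does not contain $z$. There is an $\epsilon>0$ such that $\tau(t)$ is not on $\sigma$ for $0<|t|<\epsilon$. For these $t$, an acausal Cauchy surface through $\tau(t)$ meets $\sigma$ at a point spacelike to $\tau(t)$, so all sufficiently small regions around $\tau(t)$ are remote.

Any region $D\ni z$ thus contains remote regions $X\ni\tau(t_-)$ and $Y\ni\tau(t_+)$ with $-\epsilon<t_-<0<t_+<\epsilon$. Since $\tilde\theta_X(z)=1$ and $\tilde\theta_Y(z)=0$, eq.~\eqref{kick} gives
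\begin{equation}\label{jump}
\Xi(X\subset D;a_X)-\Xi(Y\subset D;a_Y)=b_D\ .
\end{equation}

In the next lemma, $\B$ is any theory containing $\A$, so that $V$ is also a field of $\B$. The cocycle $\Xi$ of $\B$ restricts to that of $\A$. By Einstein causality, $S_j$ commutes with $\B(M|\Or)$ for every remote region $\Or$.

\begin{lem}\label{Charge}
Let $\B\supseteq\A$ be a theory. Then $\Xi_V\neq0$ in $H^2_a(\B,\B)$. If $[\Xi_V,\Xi_V]=0$ in $H^3_a(\B,\B)$, then there exists $Q\in\B(M)$ such that
\begin{equation}\label{Q}
[Q,\Phi(h)]=-i\br{w,h}\,e\qquad\text{for all }h\in\D(\{z\}^\perp)\ .
\end{equation}
\end{lem}
\begin{proof}
If $\Xi[\phi]=\B[\phi]\Lambda_M-\Lambda_N\B[\phi]$ for some $\Lambda$, then the terms $\Lambda_D(a_D)$ cancel in \eqref{jump}, so $b_M\in\B(M|X)+\B(M|Y)$. This would commute with $S_3$, whereas $[S_3,b_M]=-4iS_2S'_2\neq0$.

Now suppose that $[\Xi,\Xi]$ is exact. In degree $(2,1)$, a coboundary in the asimplicial complex comes only from $C^{1,1}$. So there is a $\Psi\in C^{1,1}(\B,\B)$ with
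\[
\Psi[\psi\phi]=\Psi[\psi]\,\B[\phi]+\B[\psi]\,\Psi[\phi]+\Xi[\psi]\,\Xi[\phi]\ .
\]
Let $p_\Or:=\Psi(\Or\subset M;a_\Or)$. Applying this equation to $\Or\subset\Or'\subset M$ gives
\begin{equation}\label{p}
p_\Or-p_{\Or'}\equiv\Xi\big(\Or'\subset M;\,\Xi(\Or\subset\Or';a_\Or)\big)\mod\B(M|\Or')\ .
\end{equation}

If $\Or'$ is remote, then the right side vanishes by \eqref{kick}, and so $[S_1,p_\Or]=[S_1,p_{\Or'}]$. Two remote regions containing $\tau(t)$ have a remote intersection. For $0<|t|<\epsilon$, the element $[S_1,p_\Or]$ is therefore the same for all remote $\Or\ni\tau(t)$, and it is locally constant in $t$. Let $q_-$ and $q_+$ be its values for $t<0$ and $t>0$.

Take any region $D\ni z$, with $X$ and $Y$ as above. By \eqref{jump} and \eqref{p},
\[
p_X-p_Y\equiv\Xi(D\subset M;b_D)=-i[V_M(\chi),b_M]\mod\B(M|D)\ ,
\]
where $\chi=\tilde\theta_D-\theta_M$ near $J(z)$. At the configuration $(\sigma,\tau)$, the right side equals
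\[
-4\,\Phi_\sigma(\chi)\,s_2s'_2-4\,\chi(z)\,s'_3\ ,
\]
and it vanishes at all other configurations with $\gamma=\sigma$. Since $S_1\in\B(M|D)$, taking the commutator with $S_1$ gives
\[
q_--q_+\equiv-8i\,\Phi_\sigma(\chi)\,S_3S'_2\mod\B(M|D)\ .
\]
Define $Q:=\frac i8S_3S'_2\,(q_--q_+)$. This does not depend upon $D$. Because $S_3S'_2\in\B(M|D)$ has square $e$,
\begin{equation}\label{Qmod}
Q\equiv e\,\Phi_\sigma(\chi)\mod\B(M|D)\ .
\end{equation}

Given $h\in\D(\{z\}^\perp)$, choose $D$ spacelike to a region containing $\Supp h$. By \eqref{Qmod} and \eqref{worldline},
\[
[Q,\Phi(h)]=i\br{\chi\delta_\sigma,Eh}\,e\ .
\]
The function $Eh$ vanishes on $D$. On the part of $\sigma$ before $D$ we have $\chi=-\theta_M$, and on the part after $D$ we have $\chi=1-\theta_M$. Also, $E^+h$ vanishes on $\sigma$ before and within $D$, and $E^-h$ vanishes on $\sigma$ within and after $D$. Comparing with \eqref{w} gives $\br{\chi\delta_\sigma,Eh}=-\br{w,h}$.
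\end{proof}

\begin{thm}\label{Obstructed}
For every $n\geq2$ there is a locally covariant theory $\A$ of $*$-algebras, satisfying Einstein causality, isotony and the time slice axiom, with a hermitian field $V$, such that
\[
[\Xi_V,\Xi_V]\neq0\in H^3_a(\A,\A)
\]
over every category $\Xc$ as in Section~\ref{Notation} that contains a nonempty spacetime.
\end{thm}
\begin{proof}
Otherwise, Lemma~\ref{Charge} gives $Q\in\A(M)$ satisfying \eqref{Q}. Evaluate it at $(\sigma,\tau)$ and take the normalized trace over the spins. The result is an element $Q_0\in\W(M)$ with $[Q_0,\Phi(h)]=-i\br{w,h}1$ for $h\in\D(\{z\}^\perp)$.

Now $Q_0$ is a polynomial in finitely many generators $\Phi(f_j)$, so for all $h$,
\[
[Q_0,\Phi(h)]=-i\sum_j\br{Ef_j,h}\,Q_j
\]
with fixed $Q_j\in\W(M)$. Apply any linear functional $\ell$ with $\ell(1)=1$. This shows that $w$ agrees on $\{z\}^\perp$ with the smooth function $\sum_j\ell(Q_j)Ef_j$, contradicting Lemma~\ref{Coulomb}.
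\end{proof}

\begin{remark}
No continuity of cochains was assumed, and the products were allowed to change at second order. Allowing the skew diagrams of \cite{haw} does not help either. The row $q=0$ of the full Hochschild bicomplex computes the derived limits of $\A$ over $\Xc$. These vanish in positive degrees because $\emptyset$ is an initial object, so $H^3_a(\A,\A)=H^3(\A,\A)$.
\end{remark}

\begin{remark}
By Lemma~\ref{Charge}, $\Xi_V$ is still nonzero in $H^2_a(\Ah,\Ah)$. In this example, Theorem~\ref{Main} therefore turns an obstructed class into a nontrivial formal deformation.
\end{remark}

One might hope to cure this model by a tamer enlargement, such as adding Wick polynomials or other operators on Fock space. In four dimensions that is impossible.

Let $M=\R^{1,3}$ be an object of $\Xc$, and take $z=0$ and $\sigma(t)=(t,0)$. A \emph{state} is a positive, normalized linear functional. Let $\nu_0$ be the state on $\A(M)$ given by evaluating at $(\sigma,\tau)$ and applying the Minkowski vacuum of $\W(M)$ together with any state of the spins.

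\begin{thm}\label{Vacuum}
If $\B\supseteq\A$ is a theory of $*$-algebras such that $\nu_0$ extends to a state on $\B(M)$, then $[\Xi_V,\Xi_V]\neq0\in H^3_a(\B,\B)$.
\end{thm}
\begin{proof}
Suppose that the bracket vanishes, and take $Q$ from Lemma~\ref{Charge}. Let $\nu$ be the extended state, with GNS vector $\xi$. Choose a nonzero $h\geq0$ in $\D(\{0\}^\perp)$, and let $h_\alpha(y):=\alpha^{-3}h(y/\alpha)$ for $\alpha>0$.

The vectors $\Phi(h_\alpha)\xi$ have the same inner products as the wave functions $\alpha\hat h(\alpha p)$ in $L^2(d^3p/2|p|)$ on the light cone, up to normalization. These wave functions have constant norm and tend uniformly to $0$ as $\alpha\to0$. Hence $\Phi(h_\alpha)\xi\to0$ weakly, and
\[
\nu([Q,\Phi(h_\alpha)])=\big(Q^*\xi,\Phi(h_\alpha)\xi\big)-\big(\Phi(h_\alpha)\xi,Q\xi\big)\to0\ .
\]

On the other hand, writing $\theta(t)=\theta_M(t,0)$,
\[
w(t,x)=\frac{\theta(t-|x|)+1-\theta(t+|x|)}{4\pi|x|}=\frac1{4\pi|x|}+O(1)\ .
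\]
Since $\nu(e)=1$, eq.~\eqref{Q} gives
\[
i\,\nu([Q,\Phi(h_\alpha)])=\br{w,h_\alpha}\to\int\frac{h(t,x)}{4\pi|x|}\,dt\,dx>0\ ,
\]
which is a contradiction.
\end{proof}

\section{Conclusions}
The axioms of AQFT are enough to define the first order effect of an interaction, and to compute its bracket with itself (Thm.~\ref{Bracket}). They are not enough to make that bracket vanish (Thm.~\ref{Obstructed}).

The obstructions come from trying to keep the interaction a local field as the coupling constant changes. At every order, they lie in the same group $H^1(\D,\A)$. They reflect a shortage of observables, and they can all be removed by an enlargement that preserves covariance, causality, isotony and the time slice axiom (Thm.~\ref{Main}). In this sense, formal perturbation theory exists around every AQFT.

This has a price. The algebras of $\Ah$ are very large, and their centers contain functions of the cutoff. Physical states need not extend to them, and Theorem~\ref{Vacuum} shows that no other construction can avoid this in general.

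Two questions are left open here. The model of Section~\ref{Example} contains classical particles, and I do not know whether eq.~\eqref{MC} can fail for a theory that satisfies the spectrum condition as well as the time slice axiom. I also do not know whether an interaction can satisfy eq.~\eqref{MC} and first be obstructed at an arbitrarily high order.

\end{document}
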